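# Sharp bounds for splitting accessible quasi-transitive graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a group act on a connected locally finite graph with $m$ orbits of edges, and suppose that any two ends can be separated by $n$ edges. We show that a terminal factorisation can be reached in $m2^{\lfloor\log_2 n\rfloor}$ splittings, and that this is optimal for all $m$ and $n$. Every process of splittings stops, and it has at most four times that many steps apart from those producing one finite and one infinite factor. The uniform bound on *all* steps claimed by Hamann and Miraftab is false, even for a tree. We determine exactly when such a bound exists.

## 1. Introduction

### Setting

A *pair* $(G,\Gamma)$ is a connected locally finite graph with a quasi-transitive group action, not necessarily faithful. A *splitting* of the pair is a $\Gamma$-invariant tree-decomposition of $G$ into connected subgraphs $G_t$, $t\in V(T)$, such that:

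- $\Gamma$ acts on $T$ without inversion and with one orbit of edges;
- adhesion sets are finite, and each vertex of $G$ lies in finitely many parts;
- both sides of the separation induced by an edge of $T$ contain a ray.

The *factors* are the pairs $(G_t,\Gamma_t)$, one for each orbit of nodes. There are two of them (Type 1) or one (Type 2). These are the tree amalgamations of [HLMR], in the form used in the source paper [HM, §4]. Allowing inversions changes nothing, since subdividing $T$ only adds a finite factor (cf. [HM, Lemma 4.2]).

Every pair with more than one end has a splitting [HLMR]. A *process* repeatedly replaces a multi-ended factor by the factors of one of its splittings. It *stops* when all factors have at most one end.

### Previous results

The graph $G$ is *accessible* if, for some $n$, any two ends can be separated by at most $n$ edges [TW]. By [HLMR], this is equivalent to having a terminal factorisation. The main theorem of Hamann and Miraftab [HM, Theorem 1.2] states, for $\Gamma=\operatorname{Aut}(G)$, that accessibility is equivalent to each of the following:

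- (ii) the semiring $\mathcal S(G)$ of finite-order separations is generated by finitely many orbits;
- (iii) every process stops;
- (iv) the lengths of all processes are bounded.

They deduce (iii), a conjecture from [HLMR], from (iv).

The best quantitative results I know come from group theory. Linnell [L] bounded the size of reduced splittings of a $d$-generator group over subgroups of order at most $c$ by $O(dc)$. Weidmann [W] obtained bounds by folding, with the factor $2^{\lfloor\log_2c\rfloor}$. Castellano, Marchionna and Weigel [CMW] extended Linnell's method to unimodular totally disconnected groups.

These results measure edge groups by their order or by a conjugation-invariant Haar measure, so they do not cover general quasi-transitive graphs. Later accessibility theorems for particular graph classes, such as those of Esperet–Giocanti–Legrand-Duchesne and MacManus, do not address the length of processes. This account of the literature is from memory.

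### New results

Call a step *shedding* if it produces one finite and one infinite factor. Let $\kappa$ be the supremum of the lengths of all processes. Let $h$ be the supremum of the lengths $k$ of strict chains
$$C_0<C_1<\dots<C_k\le\Gamma,\qquad |C_k:C_0|<\infty,$$
in which $C_0$ is an edge stabiliser of the tree of some splitting of $(G,\Gamma)$.

**Theorem A.** *Let $(G,\Gamma)$ be a multi-ended pair with $m$ orbits of edges, in which any two ends can be separated by at most $n$ edges. Put*
$$N=m\,2^{\lfloor\log_2 n\rfloor}.$$

1. *Some process stops after at most $N$ steps. For all $m,n\ge1$ there is such a pair for which no process stops after fewer than $N$ steps.*
2. *$\mathcal S(G)$ is generated by at most $2N+3|V(G)/\Gamma|$ orbits of separations.*
3. *Every process stops, and has at most $4N$ non-shedding steps.*
4. *If some splitting expresses $\Gamma$ as an ascending HNN extension, then $\kappa=1$. Otherwise*
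$$h\le\kappa\le 8N(h+1),$$
*so $\kappa$ is finite if and only if $h$ is.*

**Theorem B.** *There is a quasi-transitive tree $G$ of maximum degree $4$ such that $(G,\operatorname{Aut}(G))$ has arbitrarily long processes.*

Thus accessibility does not imply (iv). The proof of [HM, Theorem 4.11] asserts that $\sum(d_X(v)-1)$ increases when a compressible edge is contracted, but it decreases when the quotient graph is a path.

Part 3 therefore supplies a valid proof of (iii), for every quasi-transitive group, together with an explicit uniform bound that does hold. Part 4 says exactly when (iv) is true. Part 1 is an exact extremal result that needs neither discreteness nor unimodularity.

The main tool is Theorem 4 below. Its proof is in the tradition of Nielsen reduction and Stallings folds, and the idea of trading one edge for two of half the weight comes from [W]. The new ingredient is a weight defined only by relative indices along a path. Standard Bass–Serre theory [S] is used freely.

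## 2. Proof of Theorem B

Let $D$ be the $4$-regular tree, partially directed so that every vertex has one outgoing edge, two incoming edges and one undirected edge. Every direction-preserving isomorphism between subtrees extends, vertex by vertex, to an automorphism of $D$.

Obtain $G$ by replacing each directed edge $u\to v$ by a path $uabv$ with a leaf attached at $b$. Then $G$ is a quasi-transitive tree and $\operatorname{Aut}(G)=\operatorname{Aut}(D)$. We describe splittings of $D$. Making the same replacement in every part gives splittings of $G$.

For $j\ge1$, let $F_j(r)$ be the union of the directed paths of length at most $j$ ending at $r$. It is a complete binary tree of height $j$ with root $r$. Every vertex of $D$ is a leaf of exactly one $F_j(r)$.

Start with an undirected edge. At each of its ends attach the tree $F_j(r)$ having that end as a leaf. At all other leaves of these trees attach the undirected edge, and continue in this way. Call the resulting infinite subtree a *$j$-web*, and the trees $F_j(r)$ used its *pieces*. Each undirected edge lies in exactly one $j$-web, and each $F_j(r)$ is a piece of exactly one.

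**First step.** Take as parts the $j$-webs and the components of the directed subgraph of $D$. Join a web to a component if they meet, in which case they meet in one piece.

This incidence graph is a tree. Indeed, contracting the directed components turns $D$ into a tree whose edge set is partitioned by the webs into subtrees.

A vertex of $D$ lies in one component and in $j+1$ webs, all adjacent to that component. So we have an invariant tree-decomposition of finite identification. Its edges correspond to the finite sets $F_j(r)$ and form one orbit. All parts are infinite. Hence this is a splitting with a $j$-web as a factor.

**Further steps.** Consider an $i$-web with $i\ge2$. Deleting the roots of its pieces leaves a disjoint union of $(i-1)$-webs. Take these as parts, together with the trees $F_1(r)$ at the deleted roots.

This is a tree-decomposition of adhesion $1$, with every vertex in at most two parts. The stabiliser of the web preserves it and is transitive on its edges. Both sides of each edge contain an $(i-1)$-web, and hence a ray. So an $i$-web splits into a finite tree and an $(i-1)$-web.

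Applying this for $i=j,\dots,2$ gives a process with at least $j$ steps, for every $j$. ∎

**Comparison with the definitions in [HM].** These splittings are literally Type 1 tree amalgamations respecting the actions. Let $st$ be a tree edge with adhesion set $Z$ and stabiliser $C$. Choose left transversals $(a_k)$ and $(b_\ell)$ of $C$ in $\Gamma_s$ and $\Gamma_t$, both containing $1$. Normal forms in $\Gamma_s*_C\Gamma_t$ identify the graph with the tree amalgamation having adhesion sets $a_kZ$, $b_\ell Z$ and bonding maps $\phi_{k\ell}=b_\ell a_k^{-1}$.

These maps are consistent, since $\phi_{k\ell}=b_\ell b_{\ell'}^{-1}\phi_{k\ell'}$. If $\gamma\in\Gamma_s$ and $\gamma a_k=a_{\pi(k)}c$ with $c\in C$, then
$$\phi_{k\ell}=(b_\ell c^{-1}b_\ell^{-1})\,\phi_{\pi(k)\ell}\,\gamma,$$
so $\gamma$ is respected. The conditions for $\Gamma_t$ are symmetric. No part is the whole graph, so the amalgamation is non-trivial.

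## 3. Splittings and trees

Fix a pair $(G,\Gamma)$. Its vertex stabilisers are pairwise commensurable. Call a subgroup *small* if it is commensurable with them.

A $\Gamma$-tree is *tame* if it has no inversions and its edge stabilisers are small. It is *admissible* if it is also minimal, that is, has no proper invariant subtree. We use the following finiteness principle.

**(F)** *Let $Z$ be a $\Gamma$-set with finitely many orbits and small stabilisers. Assign equivariantly to each $z\in Z$ a finite subtree $P_z$ of a tame tree. Then each edge $e$ lies in $P_z$ for only finitely many $z$.*

Indeed, $\Gamma_e$ has finitely many orbits on $\{z:e\in P_z\}$, and each is finite by commensurability.

Given an equivariant map $f:V(G)\to V(T)$ and an edge $e$ of $T$, let $\delta e$ be the set of edges $vv'$ of $G$ with $e\in[f(v),f(v')]$. The *sides* of this cut are the preimages of the two half-trees at $e$.

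**Lemma 1.** *Let $T$ be tame.*

*(a) Every small subgroup fixes a vertex, so an equivariant map $f$ exists. All cuts $\delta e$ are finite. The tree $T$ contains an admissible subtree.*

*(b) If $T$ is admissible, it has finitely many edge orbits, and both sides of every $\delta e$ are infinite.*

*(c) If every $\delta e$ is nonempty, there is an invariant tree-decomposition $(T,(V_t))$ with connected parts and finite adhesion, in which each vertex lies in finitely many parts. Each $\Gamma_t$ is quasi-transitive on $V_t$. The side of any $\delta e$ away from $t$ meets $V_t$ in a finite set.*

*Proof.* (a) A small subgroup has finite orbits on $E(T)$, so it preserves a finite subtree and fixes a vertex. The cuts are finite by (F). The paths $[f(v),f(v')]$, for equal or adjacent $v,v'$, form an invariant subtree with finitely many orbits. This contains a minimal invariant subtree.

(b) The subtree just constructed is all of $T$. If $T$ has an edge, then it has no leaves, since an orbit of leaves could be deleted. So every half-tree is unbounded. Every vertex of $T$ is within bounded distance of the image of $f$, so both sides are infinite.

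(c) Let $T_v$ be the subtree spanned by the image of the ball of radius $R\ge1$ about $v$, and put $V_t=\{v:t\in T_v\}$. This is an invariant tree-decomposition, and each $T_v$ is finite. There are finitely many orbits of pairs $(v,t)$ with $t\in T_v$, so $\Gamma_t$ is quasi-transitive on $V_t$.

The adhesion set at $e$ is the $(R-1)$-neighbourhood of the endvertices of $\delta e$. It is finite, and for large $R$ it is connected for all $e$. Connected adhesion sets in a connected graph force connected parts. Finally, if $v\in V_t$ and $e$ separates $f(v)$ from $t$, then $v$ lies in the adhesion set at $e$. ∎

**Lemma 2.** *The trees of splittings are exactly the admissible trees with one edge orbit. The small subgroups of a factor $(G_t,\Gamma_t)$ are the small subgroups of $\Gamma$ contained in $\Gamma_t$. A factor is finite if and only if its group is small. Finally, $G$ has at most one end if and only if $\Gamma$ fixes a vertex in every tame tree.*

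*Proof.* In a splitting, $\Gamma_e$ preserves a finite nonempty adhesion set, and $\Gamma_v$ permutes the finitely many nodes whose parts contain $v$. This gives tameness and the assertions about factors.

If the tree were not minimal, it would be a star. A leaf would then have a small stabiliser and hence a finite part, contrary to the condition on rays. Conversely, an admissible tree with one edge orbit gives a splitting by Lemma 1(b),(c).

The last assertion follows from Lemma 1(a),(b) and the existence of splittings for multi-ended pairs. ∎

So a process amounts to repeatedly splitting groups over small subgroups, either as $A*_CB$ with $A\ne C\ne B$ or as HNN extensions.

Let $S$ be admissible and let $R$ be an admissible tree for a vertex stabiliser $\Gamma_s$. We can *blow up* $s$ to $R$ equivariantly, attaching each edge at $s$ to a vertex of $R$ fixed by its stabiliser. The result is admissible, because an invariant subtree projects onto $S$, hence meets $R$, hence contains $R$. Thus a finite process has an admissible tree whose edge orbits are its steps and whose vertex orbits are its final factors.

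We need some terminology for trees.

- An edge $e=uv$ is *compressible* if $\Gamma_e=\Gamma_u$ and $u,v$ lie in different orbits. Contracting its orbit collapses stars whose stabilisers are conjugate to $\Gamma_v$.
- A tree without inversions or compressible edges is *reduced*. A reduced tree is minimal, because an edge leaving an invariant subtree is compressible.
- An admissible tree is *terminal* if each of its vertex stabilisers fixes a vertex in every admissible tree.
- A vertex is a *peak* if its stabiliser fixes no edge.
- An edge $e=uv$ is *proper* if $\Gamma_u\ne\Gamma_e\ne\Gamma_v$.

The counting in part (d) below is familiar from the deformation spaces of Forester and Guirardel–Levitt.

**Lemma 3.**

*(a) The tree of a process that has stopped is terminal.*

*(b) A reduced terminal tree with $r$ edge orbits yields a process that stops after $r$ steps.*

*(c) If a pair has a terminal tree, so do its factors. Every finite process then extends to one that stops.*

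*(d) Let $T_0$ be terminal, and let $T_0/\Gamma$ have $\nu$ vertices, first Betti number $\beta$, and $r=\nu+\beta-1$ edges. Then every terminal tree $S$ has $b_1(S/\Gamma)=\beta$, at most $\nu$ orbits of peaks, and at most $r$ orbits of proper edges.*

*Proof.* (a) Apply the last assertion of Lemma 2 to the final factors.

(b) Contract all edge orbits but one to obtain a splitting. The factor groups act on the contracted subtrees, which are again reduced, so we can continue. After $r$ steps the factor groups are the vertex stabilisers. If one of them had a splitting, blowing up would give an admissible tree in which it fixes no vertex.

(c) Let $A$ be a factor group, and take a minimal $A$-subtree $T'$ of a terminal $\Gamma$-tree. Any admissible $A$-tree $R$ embeds in an admissible $\Gamma$-tree by blowing up. A vertex stabiliser of the $A$-tree $T'$ fixes a vertex there, and hence fixes its projection to $R$. So $T'$ is terminal. Contracting compressible orbits preserves terminality, so (b) applies to every factor.

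(d) The vertex stabilisers of $S$ and of $T_0$ generate the same normal subgroup. The quotient by it is free, of rank equal to either Betti number.

There are equivariant maps $\phi:V(T_0)\to V(S)$ and $\psi:V(S)\to V(T_0)$. A peak $s$ is the only vertex fixed by $\Gamma_s$, so $\phi\psi(s)=s$. Hence there are at most $\nu$ orbits of peaks.

Contracting compressible orbits preserves proper edges, so for the last bound we may assume that $S$ is reduced. Then each non-peak vertex of $S/\Gamma$ carries a non-proper loop. The number of proper edge orbits is therefore at most
$$|E(S)/\Gamma|-|V(S)/\Gamma|+\nu=\beta-1+\nu=r.\qquad∎$$

## 4. The orbit inequality

In this section $T$ is a reduced $\Gamma$-tree with pairwise commensurable edge stabilisers. Paths are oriented, $\bar x$ is the reverse of $x$, $|x|$ is its length, and $\Gamma_x$ is its pointwise stabiliser.

Let $\Omega(k)$ be the number of prime factors of $k$, counted with multiplicity. For a nontrivial path $x$, put
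$$\ell(x)=\max_{e\in x}\Omega(|\Gamma_e:\Gamma_x|),\qquad w(x)=2^{\ell(x)}.$$
Trivial paths have weight $0$, and single edges have weight $1$.

Let $X$ be a $\Gamma$-invariant simple graph with $V(X)\subseteq V(T)$. Its *arcs* are the paths $[v,v']$ in $T$ with $vv'\in E(X)$. Let $w(X)$ be the sum of their weights, with one term for each orbit of unoriented edges.

**Theorem 4.** *If $X$ is nonempty and connected, then $|E(T)/\Gamma|\le w(X)$.*

We first record two properties of the weight. Since $\Omega$ is additive on products, a nontrivial subpath $p$ of $x$ satisfies
$$\ell(p)+\Omega(|\Gamma_p:\Gamma_x|)\le\ell(x).\tag{1}$$
Call $p$ *full in $x$* if $w(p)=w(x)$. The first property is immediate from (1).

**(W1)** *If $p$ is full in $x$, then $\Gamma_p=\Gamma_x$. Otherwise $w(p)\le w(x)/2$.*

**(W2)** *Let $y$ be a nontrivial path, and suppose each of the nontrivial paths $x_1,\dots,x_k$ has a full subpath contained in $y$. Then every path in $y\cup x_1\cup\dots\cup x_k$ has weight at most $w(y)$.*

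To prove (W2), let $p\subseteq y$ be full in $x_i$. Then $\Gamma_y\le\Gamma_p=\Gamma_{x_i}$, and for $e\in x_i$,
$$\Omega(|\Gamma_e:\Gamma_y|)\le\ell(x_i)+\Omega(|\Gamma_{x_i}:\Gamma_y|)=\ell(p)+\Omega(|\Gamma_p:\Gamma_y|)\le\ell(y).$$
Thus $\Gamma_y$ fixes the whole union, and $\Omega(|\Gamma_e:\Gamma_y|)\le\ell(y)$ for all its edges. This gives (W2).

*Proof of Theorem 4.* Let $W$ be the weight of the given graph, which we may assume finite. A *configuration* $(X,\mathcal P)$ consists of:

- a nonempty connected invariant graph $X$ as above, with $w(X)\le W$;
- an invariant set $\mathcal P$ of paths that contains all trivial paths, is closed under taking initial segments, and has finitely many orbits of nontrivial paths.

Write $U_v=\{u:[v,u]\in\mathcal P\}$, a subtree containing $v$. We also require
$$d(U_v,U_{v'})\le1\quad\text{for every arc }[v,v'].\tag{2}$$
Equivalently, every vertex of the arc lies in $U_v\cup U_{v'}$.

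Configurations exist: take the given graph, and put all initial segments of its arcs into $\mathcal P$. The *complexity* of a configuration is the sum of $w$ over orbit representatives of $\mathcal P$. Call a configuration *optimal* if its complexity is minimum. All replacements below are made on whole orbits.

**Claim 1.** *In an optimal configuration, every arc $x=[v,v']$ satisfies:*

*(a) $U_v\cap U_{v'}=\emptyset$;*

*(b) if $u$ is the last vertex of $x$ in $U_v$, then $[v',u]$ is full in $x$.*

Suppose not, and choose a shortest offending arc $x$ among all optimal configurations. We choose a vertex $u$ of $x$ and write $p=[v,u]$ and $q=[v',u]$.

If (a) fails, take $u\in x\cap U_v\cap U_{v'}$. Reverse $x$ if necessary so that
$$(w(p),|p|)\ge(w(q),|q|)\quad\text{lexicographically}.\tag{3}$$
If (a) holds, take $u$ as in (b), so that $q$ is not full. In both cases $\mathcal P$ contains $p$ and all proper initial segments of $q$.

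*Step 1: $p$ is full in $x$.* Otherwise neither $p$ nor $q$ is full, so both are nontrivial. Replace $x$ by $p$ and $q$, adding the orbit of $u$ to $V(X)$. By (W1) this gives a configuration. It is optimal because $\mathcal P$ is unchanged. Its arc $p$ is shorter than $x$ and violates (a), since $u\in U_v\cap U_u$. This contradicts the choice of $x$.

In particular, (3) holds in both cases.

*Step 2: no translate $gp$ is an initial segment of $\bar x$.* Suppose one is. By (3), it is not a proper initial segment of $q$, so $|p|\ge|x|/2$. Then $g$ maps $v$ to $v'$ and fixes the midpoint $o$ of $x$. As there are no inversions, $o$ is a vertex.

Replace $x$ by $[v,o]$. Connectivity is preserved because $g[v,o]=[v',o]$, and the weight does not increase. Since $o\in U_v\cap U_o$, we again have a shorter offending arc in an optimal configuration, a contradiction.

*Step 3: reducing the complexity.* Define a map $\tau$ on paths by
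$$\tau[gv,z]=[gv',z]\quad\text{if }[gv,z]\text{ begins with }gp,$$
and let $\tau$ fix all other paths. It is well defined because $\Gamma_p=\Gamma_x$. It is equivariant, and by (W2) it does not increase weights. By Step 2, it fixes all initial segments of $\bar x$. Put $\mathcal P'=\tau\mathcal P$.

The set $\mathcal P'$ is closed under initial segments. It suffices to check this for $\tau[v,z]$, where $[v,z]\in\mathcal P$ begins with $p$. An initial segment of $[v',z]$ has the form $[v',z']$ with $z'\in[u,z]$ or $z'\in q-u$. In the first case it equals $\tau[v,z']$. In the second it lies in $\mathcal P$ and is fixed by $\tau$.

We now adjust $X$. Keep the orbit of $x$. It satisfies (2) for $\mathcal P'$, because $u\in U'_{v'}$ and the predecessor of $u$ on $p$ lies in $U'_v$.

For every other edge orbit, choose an arc $y=[a,b]$ and vertices $z\in U_a$, $z'\in U_b$ on $y$ with $d(z,z')\le1$. Write
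$$\tau[a,z]=[a^*,z],\qquad \tau[b,z']=[b^*,z'].$$
Replace $y$ by $[a^*,b^*]$, discarding it if it is trivial. The new arc satisfies (2) for $\mathcal P'$, and has weight at most $w(y)$ by (W2). The vertex $a^*$ equals $a$ or is joined to it by a translate of $x$, and likewise for $b^*$. So the graph remains connected, and we have a configuration.

Finally, $\tau p=q$. If (a) failed, then $p$ and $q$ lie in $\mathcal P$, belong to different orbits by Step 2, and have the same image. Otherwise $w(q)<w(p)$. In either case the complexity has dropped. This contradiction proves Claim 1.

Fix an optimal configuration. Each arc $[v,v']$ has a unique oriented edge from $U_v$ to $U_{v'}$, which we call its *bridge*. By Claim 1(b), applied to the reversed arc, the initial segment ending with the bridge is full.

**Claim 2.** *Distinct arcs $x=[v,v']$ and $y=[v,v'']$ have distinct bridges.*

Suppose they share a bridge, and let $p$ be their common initial segment ending with it. If $y=gx$, then $g\in\Gamma_p=\Gamma_x$, so $y=x$. If $y=g\bar x$, then $g$ inverts the bridge. Hence $x$ and $y$ belong to different edge orbits.

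Replace $y$ by $[v',v'']$. The head of the bridge lies in $U_{v'}\cap U_{v''}$, so by (W2) this gives an optimal configuration. It violates Claim 1(a), which proves Claim 2.

To finish, form a graph $Y$ from disjoint copies of the trees $U_v$, $v\in V(X)$, by adding the bridge for each edge of $X$. It is connected. The natural map $Y\to T$ is locally injective by the two claims, and hence injective. Its image is invariant, so it is an isomorphism. Thus the sets $U_v$, $v\in V(X)$, partition $V(T)$.

Suppose one of these sets $U_v$ contains a neighbour $u$ of $v$. Then $\Gamma_u$ fixes $v$, and $u\notin V(X)$, so $uv$ is compressible. As $T$ is reduced, it follows that $U_v=\{v\}$ for all $v\in V(X)$. Hence $X=T$ and $|E(T)/\Gamma|=w(X)\le W$. ∎

The following consequence does not assume accessibility.

**Corollary 5.** *Let $(G,\Gamma)$ be any pair with $m$ edge orbits, let $T$ be a reduced tame tree, and let $f:V(G)\to V(T)$ be equivariant with $|\delta e|\le n$ for all $e$. Then $|E(T)/\Gamma|\le m2^{\lfloor\log_2n\rfloor}$.*

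*Proof.* Let $X$ be the image of $G$ under $f$, with loops deleted. Consider an arc $x=[f(v),f(v')]$ with $vv'\in E(G)$, and an edge $e\in x$. The group $\Gamma_e$ preserves both sides of $\delta e$, so the $\Gamma_e$-orbit of $(v,v')$ has at most $n$ elements. The stabiliser of $(v,v')$ lies in $\Gamma_x$. Thus $|\Gamma_e:\Gamma_x|\le n$ and $\ell(x)\le\lfloor\log_2n\rfloor$. Apply Theorem 4. ∎

## 5. Proof of Theorem A(1) and A(2)

### The upper bound

We use the structure tree theorem of Dicks and Dunwoody ([DD, §II.1 and Theorem II.2.20]; see also [TW]):

> For every pair and every $n\ge1$, there are a $\Gamma$-tree $T$ and an equivariant map $f:V(G)\to V(T)$, with $1\le|\delta e|\le n$ for all $e$, such that any two ends separable by at most $n$ edges are separated by some $\delta e$.

After subdividing, $T$ has no inversions. It is tame, because $\Gamma_e$ preserves the finite set $\delta e$ and contains the pointwise stabiliser of each of its edges. Under the hypothesis of Theorem A, its cuts separate all ends.

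We claim that each $\Gamma_t$ fixes a vertex in every admissible tree $S$. Suppose not. Take $V_t$ from Lemma 1(c) and an equivariant map $V(G)\to V(S)$. Restrict this map to $V_t$ and project it to a minimal $\Gamma_t$-subtree of $S$. By Lemma 1(b), an edge of that subtree defines a finite cut of $G$ with infinitely many vertices of $V_t$ on both sides. So $G[V_t]$ contains rays from two different ends of $G$. By Lemma 1(c), no cut of $T$ separates these ends, a contradiction.

Pass to an admissible subtree of $T$ and contract compressible orbits until none remain. This gives a reduced terminal tree $T_0$. Composing $f$ with the projection and the contractions gives a map $f_0$ with the same cuts at the surviving edges. By Corollary 5,
$$r:=|E(T_0)/\Gamma|\le N.\tag{4}$$
Lemma 3(b) gives a process that stops after $r$ steps.

### Sharpness

The construction uses folds followed by quotients of vertex groups, as in Dunwoody's inaccessible groups and the examples in [W].

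Put $j=\lfloor\log_2n\rfloor$, and let $Z_0,\dots,Z_m$ be cyclic groups of order $2^{j+1}$. For $i=0,\dots,j$ we construct a path of finite groups such that:

- it has $m2^i$ edges, and all edge groups have order $2^i$;
- $Z_0,\dots,Z_m$ occur in this order as vertex groups and generate the fundamental group;
- in each adjacent vertex group, each edge group begins a chain of $j+1-i$ successive inclusions of index $2$.

For $i=0$, take $Z_0*\dots*Z_m$.

Suppose $i<j$. Consider an edge group $E$ between vertex groups $A$ and $A'$, and let $F\le A$ and $F'\le A'$ be the next terms of its chains. The group $P=F*_EF'$ has $P/E$ infinite dihedral. It therefore has a normal infinite cyclic subgroup $\langle z\rangle$ of finite index. Both $F$ and $F'$ embed in the finite group $M=P/\langle z^{2^j}\rangle$. Replace
$$A*_EA'=A*_FP*_{F'}A'\qquad\text{by}\qquad A*_FM*_{F'}A',$$
and do this at every edge.

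The new fundamental group is a quotient of the old one, so it is still generated by $Z_0,\dots,Z_m$. In $A$ and $A'$, use the remainders of the old chains. In $M$, use the images of
$$F<F\langle z^{2^{j-1}}\rangle<\dots<F\langle z\rangle,$$
and likewise for $F'$. This completes the induction.

Let $\Gamma$ be the group at stage $j$ and $S$ its Bass–Serre tree. Lift the path to $S$, and let $v_k$ be the vertex of the lift corresponding to $Z_k$. Define $G$ to have vertex set $\bigcup_k\Gamma v_k$, with the translates of $v_0v_1,\dots,v_{m-1}v_m$ as edges. It is locally finite and has $m$ edge orbits. It is connected because the $Z_k$ generate $\Gamma$.

The lifted path contains exactly one edge from each orbit, so $|\delta e|\le|\Gamma_e|=2^j\le n$. Both actions are proper and cocompact, so the inclusion $V(G)\to V(S)$ is a quasi-isometry. Hence these cuts separate all ends of $G$.

The tree $S$ is terminal, since its stabilisers are finite, and it has $N+1$ orbits of peaks. By Lemma 3(a),(d), the tree of any stopped process has at least $N+1$ vertex orbits. The process therefore has at least $N$ steps. This proves A(1). ∎

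### The semiring

Return to the general pair and the trees $T$ and $T_0$ above. The operations in $\mathcal S(G)$ are
$$(A,B)+(C,D)=(A\cap C,B\cup D),\qquad (A,B)\times(C,D)=(A\cup C,B\cap D).$$
Write $V=V(G)$, and let $Z^+$ denote the closed neighbourhood of $Z$. Call two sets *almost equal* if their symmetric difference is finite.

Let $(A,B)\in\mathcal S(G)$. The cuts of $T$ separate the points of the compact end space, so they generate its algebra of clopen sets. Hence $A$ is almost equal to a Boolean combination of sets $f^{-1}(H)$, where $H$ is a half-tree of $T$.

Choose an equivariant map $\phi:V(T_0)\to V(T)$. By (F), applied to the paths $[f(v),\phi f_0(v)]$, the set $f^{-1}(H)$ is almost equal to $f_0^{-1}(\phi^{-1}H)$. By (F) again, only finitely many edges of $T_0$ leave $\phi^{-1}H$. So this set is a Boolean combination of half-trees of $T_0$.

Thus $A$ is almost equal to a finite union of finite intersections of sides $Z$ of cuts of $T_0$. These sides form at most $2N$ orbits. The same expression in the separations $(Z^+,V\setminus Z)$ gives a separation $(C,D)$ with $C$ almost equal to $A$, and hence $D$ almost equal to $B$.

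Multiplying by finitely many separations $(\{v\}^+,V-v)$, we arrange that $C\supseteq A$ and $D\subseteq B$. Now add $(V-v,\{v\}^+)$ for each $v\in C\setminus A$, and $(V,\{v\})$ for each $v\in B\setminus D$. The result is $(A,B)$. We have used three further orbits for each vertex orbit, which proves A(2). ∎

## 6. Proof of Theorem A(3)

Let $\nu$ and $\beta$ be as in Lemma 3(d) for $T_0$. By (4), $r=\nu+\beta-1\le N$.

### Counting non-shedding steps

By Lemma 3(c), it suffices to consider a process that has stopped. Its tree is terminal.

The number of Type 2 steps is the Betti number of the quotient graph, namely $\beta$. Let $p$ be the number of steps with two finite factors, and $q$ the number with two infinite factors. Each of the former gives an orbit of proper edges, so $p\le r$.

The infinite graphs occurring in the process form a rooted tree under descent, with $q+1$ leaves. Each leaf is one-ended, or is split into two finite factors, or undergoes a Type 2 step. One-ended factors give peaks, so $q+1\le\nu+p+\beta$. Hence $q\le r+p\le2r$, and
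$$p+q+\beta\le4r\le4N.$$

### Termination

Suppose there is an infinite process. By the bound just proved, all but finitely many of its steps are shedding. So there is an infinite sequence of factor groups with
$$A_{i-1}=K_i*_{C_i}A_i\qquad(i\ge1),$$
where $K_i$ is small and $C_i\ne K_i$.

The first $k$ of these steps express $A_0$ as a tree of groups $Q_k$. It has a root with group $A_k$, and vertices $1,\dots,k$ with groups $K_1,\dots,K_k$. The edge from $i$ towards the root has group $C_i$.

In passing from $Q_{k-1}$ to $Q_k$, each child of the old root becomes a child of $k$ or of the new root. So the children of $i$ are smaller than $i$. Neither they nor the embeddings of their edge groups in $K_i$ change after step $i$.

By Lemma 3(c),(d), applied to $A_0$, only finitely many vertices $i$ are peaks. In particular, only finitely many are childless. The vertices $1,\dots,k$ have fewer than $k$ children in total, so only finitely many $i$ have two or more children.

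Consequently, there is $k_0$ such that each $i>k_0$ has exactly one child, and the edge group of that child maps onto $K_i$. Following children always leads into $\{1,\dots,k_0\}$. So there is an infinite sequence $k_0<i_0<i_1<\cdots$ in which each term is the only child of the next.

Put $A=A_{i_0-1}$ and $K=K_{i_0}$. Deleting the vertices smaller than $i_0$ from $Q_{i_d}$ leaves a tree of groups for $A$. In it, $i_0,\dots,i_d$ is a pendant path with strictly decreasing vertex groups and fundamental group $K$. Thus for every $d$ there is a decomposition
$$A=K*_CB\qquad\text{with }|K:C|\ge2^{d+1}.$$

Fix $g\in A\setminus K$, independently of $d$. In the Bass–Serre tree of this decomposition, let $s$ be the vertex corresponding to $K$. Then $gs\ne s$, and $K\cap gKg^{-1}$ fixes the first edge of $[s,gs]$. Since $K$ is transitive on the $|K:C|$ edges at $s$,
$$2^{d+1}\le|K:C|\le|K:K\cap gKg^{-1}|.$$
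The right side is finite because $K$ is small, and it does not depend on $d$. This contradiction proves A(3). ∎

## 7. Proof of Theorem A(4)

### The upper bound

Let $S$ be the tree of a stopped process and put $Q=S/\Gamma$. Mark the peaks of $Q$ and its vertices of degree at least $3$. If there are none, mark any one vertex. Leaves of $Q$ are peaks by minimality, so unmarked vertices have degree $2$.

Suppose there are $a$ marked vertices, dividing $Q$ into $b$ segments. Lemma 3(d) gives $2b\ge3a-2\nu$ and $b=a-1+\beta$. Hence
$$b\le2\nu+3\beta-3\le3r.$$

Let $s$ be an unmarked vertex with edges $e$ and $e'$, where $e'$ comes from the later step. The factor split at that step corresponds to a subgraph of $Q$ in which $s$ is a leaf. The splitting is non-trivial, so $\Gamma_{e'}\ne\Gamma_s$. Since $s$ is not a peak, $\Gamma_e=\Gamma_s$.

Therefore, along a lift of a segment, consecutive edge groups are strictly nested. An interior local minimum of this sequence of groups is a proper edge, so there are at most $r$ of them in total. Deleting them leaves at most $4r$ pieces, along each of which the groups first increase and then decrease.

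Every edge group of $S$ is an edge group of a splitting of $(G,\Gamma)$, obtained by contracting the other orbits. So each piece has at most $2h+1$ edges, and
$$|E(Q)|\le r+4r(2h+1)\le8N(h+1).$$

### The ascending case

Suppose some splitting is an ascending HNN extension. Then $\Gamma$ maps onto $\mathbb Z$ with kernel a union of small subgroups. In the tree of any splitting, every commutator therefore fixes a vertex. So no free subgroup of rank two acts freely on that tree.

A non-trivial minimal tree action with this property fixes an end or is an action on a line [CM, §2]. In both cases, each vertex stabiliser contains an edge stabiliser with index at most $2$. All factors are therefore finite, and $\kappa=1$.

### The lower bound

Assume that no splitting is ascending. Let $C=C_0<\dots<C_k$, with $k\ge1$, be a chain as in the definition of $h$. Thus $C=\Gamma_e$ for an edge $e$ of the tree $S$ of a splitting. We construct a process with at least $k$ steps, using Lemma 2.

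*Case 1: $\Gamma=A*_CB$ and $C_k\le A$.* Put $B_i=C_i*_CB$. Then
$$\Gamma=A*_{C_{k-1}}B_{k-1},\qquad B_i=C_i*_{C_{i-1}}B_{i-1}\quad(i=k-1,\dots,1)$$
are $k$ successive non-trivial splittings over small subgroups.

*Case 2: $\Gamma=\langle A,s\mid sCs^{-1}=C'\rangle$ and $C_k\le A$.* Then $\Gamma$ is also an HNN extension, over $C_k$, of $A*_{C'}sC_ks^{-1}$. We have $C'\ne A$, since the original splitting is not ascending. So Case 1 applies to this factor, with the chain $(sC_is^{-1})$.

*General case.* The small group $C_k$ fixes a vertex $u$ of $S$. Hence $C$ fixes the smallest path containing $e$ and $u$. If all edges of this path have stabiliser $C$, then Case 1 or Case 2 applies at $u$.

Otherwise there are edges $e',e''$ at a common vertex $z$ with
$$C=\Gamma_{e'}<\Gamma_{e''}=:C'.$$
Put $A=\Gamma_z$. If $e''=ge'$ for some $g\in A$, then $C<gCg^{-1}<g^2Cg^{-2}<\cdots$ is a chain of small subgroups of $A$. Again Case 1 or Case 2 applies.

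If there is no such $g$, then $\Gamma=\langle A,s\mid sCs^{-1}=C'\rangle$ with $C<C'<A$. Hence
$$\Gamma=H*_{C'}A,\qquad H=\langle C',s\mid sCs^{-1}=C'\rangle.$$
This is a non-trivial amalgam, and Case 1 applies to the chain $C'<sC's^{-1}<s^2C's^{-2}<\cdots$ in $H$.

Thus $\kappa\ge h$, which completes the proof of Theorem A. ∎

**Example.** Let $\Gamma=(\mathbb Z/2\wr\mathbb Z)*\mathbb Z/2$ act on a locally finite Cayley graph. This group is accessible, splits over the trivial subgroup, and has arbitrarily long chains of finite subgroups. So $h=\kappa=\infty$, and unbounded process lengths occur even for free actions.

## References

- [CM] M. Culler, J. Morgan, *Group actions on $\mathbb R$-trees*, Proc. London Math. Soc. 55 (1987).
- [CMW] I. Castellano, B. Marchionna, T. Weigel, *Unimodular totally disconnected locally compact groups of rational discrete cohomological dimension one*.
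- [DD] W. Dicks, M. J. Dunwoody, *Groups Acting on Graphs*, Cambridge University Press, 1989.
- [HLMR] M. Hamann, F. Lehner, B. Miraftab, T. Rühmann, *A Stallings type theorem for quasi-transitive graphs*, J. Combin. Theory Ser. B 157 (2022).
- [HM] M. Hamann, B. Miraftab, *Two characterisations of accessible quasi-transitive graphs*, arXiv, 2020. Statements and numbering refer to the supplied version.
- [L] P. A. Linnell, *On accessibility of groups*, J. Pure Appl. Algebra 30 (1983).
- [S] J.-P. Serre, *Trees*, Springer, 1980.
- [TW] C. Thomassen, W. Woess, *Vertex-transitive graphs and accessibility*, J. Combin. Theory Ser. B 58 (1993).
- [W] R. Weidmann, *On accessibility of finitely generated groups*, Q. J. Math. 63 (2012).
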